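\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{Flat pull-back of quasi-log structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14B05, 14D06.}
\keywords{quasi-log structures, flat morphisms, semi-log canonical pairs, residues}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
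\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that quasi-log structures can be pulled back by every flat
morphism with Gorenstein fibers, and more generally by flat families of
pairs. No quasi-projectivity is needed, and the fibers may be non-reduced.
The case of smooth morphisms answers a question of Fujino. We determine
the non-qlc locus and the qlc strata of the pull-back. As an application,
a flat Gorenstein morphism preserves quasi-log canonical pairs after
every base change if and only if its fibers are semi-log canonical.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We begin with the simplest form of our main result. The full statement,
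Theorem \ref{thm-main}, also allows boundary divisors and non-Gorenstein
fibers, and it gives formulas for the non-qlc locus and the qlc strata.

\begin{thm}[Flat pull-back]\label{thm-intro}
Let $[X,\omega]$ be a quasi-log scheme and let $h:X'\to X$ be a flat
morphism with Gorenstein fibers. Put $\omega'=h^*\omega\otimes\omega_{X'/X}$.
Then $h$ induces a natural quasi-log structure on $[X',\omega']$.
It has the following properties, where $x'\in X'$ and $x=h(x')$.
\begin{itemize}
\item[(i)] If the fiber $X'_x$ is semi-log canonical at $x'$, then
$X'_{-\infty}=h^{-1}(X_{-\infty})$ as schemes near $x'$.
\item[(ii)] If $x$ is the generic point of a qlc stratum of $[X,\omega]$,
then $x'\in X'_{-\infty}$ if and only if $X'_x$ is not semi-log canonical
at $x'$.
\end{itemize}
\end{thm}

Fujino constructed the pull-back when $h$ is smooth and quasi-projective
(\cite[Theorems 1.1 and 3.5]{fujino-pull}), and he left open whether
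quasi-projectivity is necessary. Our theorem shows that it is not.

\begin{cor}\label{cor-smooth}
Let $[X,\omega]$ be a quasi-log scheme and let $h:X'\to X$ be any smooth
morphism. Then $[X',h^*\omega\otimes\omega_{X'/X}]$ is a quasi-log scheme
with $\cI_{X'_{-\infty}}=h^*\cI_{X_{-\infty}}$. Its qlc strata are the
irreducible components of the inverse images of the qlc strata of
$[X,\omega]$.
\end{cor}

The other closely related result is Fujino's theorem that a
\emph{quasi-projective} semi-log canonical pair is quasi-log canonical
(\cite[Theorem 1.2]{fujino-slc}). Its analytic version
\cite[Theorem 10.1]{fujino-analytic} also has a projectivity assumption.
The next corollary removes quasi-projectivity from the algebraic statement
and extends it to families.

\begin{cor}\label{cor-slc}
Let $[X,\omega]$ be a quasi-log canonical pair and let $h:(X',\Delta)\to X$
be a family of pairs \textup{(}Definition \ref{def-family}\textup{)} with
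semi-log canonical fibers. Then $[X',h^*\omega+K_{X'/X}+\Delta]$ is quasi-log
canonical. Its qlc strata are the closures of the slc strata of the
fibers over the generic points of the qlc strata of $[X,\omega]$.

In particular, every semi-log canonical pair has a quasi-log canonical
structure whose qlc strata are its slc strata.
\end{cor}

For Gorenstein morphisms the condition on the fibers is optimal.

\begin{cor}\label{cor-iff}
For a flat morphism $h:X'\to X$ with Gorenstein fibers, the following
are equivalent.
\begin{itemize}
\item[(a)] All fibers of $h$ are semi-log canonical.
\item[(b)] For every quasi-log canonical pair $[S,\omega]$ and every
morphism $S\to X$, the pair $[S',h_S^*\omega\otimes\omega_{S'/S}]$ admits a
quasi-log canonical structure, where $h_S:S'\to S$ is the base change of $h$.
\end{itemize}
\end{cor}

We also show that a product of quasi-log schemes is a quasi-log scheme
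(Corollary \ref{cor-product}). Apart from the conditions used to define
$\omega'$, Theorem \ref{thm-main} assumes only that $h$ is flat with
equidimensional $S_2$ fibers. It fails without flatness, and it fails
without $S_2$ (Examples \ref{ex-flat} and \ref{ex-s2}).

As in \cite{fujino-pull}, the proof starts from the base change $V$ of a
quasi-log resolution of $X$. In our setting $V$ need not be quasi-projective
or reduced, and it can be very singular in codimension one. We take a
resolution of $V$ and attach families of rational curves to it along
certain divisors. On these curves, the residue theorem imposes the
relations that a section must satisfy in order to descend to $V$. The model
for this is the exceptional $\PP^1$-bundle that appears when one blows up
a double locus in an ambient space, as in Ambro's embedded log
transformations \cite{ambro} and Fujino's treatment of the Whitney
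umbrella \cite[Section 1]{fujino-slc}. We construct the curves directly
from the residues of a differential form. Since $V$ is $S_2$, we are free
to blow up in codimension two, so the obstruction to Chow's lemma in
\cite[Proposition 4.10]{fujino-pull} does not arise.

Schemes are separated and of finite type over $\mathbb C$, except for
localizations and for fibers over non-closed points. Varieties are reduced
but may be reducible. Points need not be closed. Our general references
are \cite{fujino-book} and \cite{kollar-sing}.

\section{Preliminaries}\label{sec2}

\begin{notation}[Divisors]
An open subset is \emph{big} if its complement has codimension at least
two. An \emph{$\R$-Cartier divisor} on $V$ is an element of
$\Div(V)\otimes\R$. It is \emph{effective} if it is a nonnegative combination
of effective Cartier divisors. An \emph{$\R$-line bundle} is an element of
$\Pic(V)\otimes\R$, and from now on we write this group additively. For a
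Cartier divisor $A$, we view $\cO_V(A)$ as a subsheaf of the sheaf $\cK_V$
of total quotient rings.

A \emph{simple normal crossing pair} $(Y,B_Y)$ is Zariski locally of the form
$Y=(x_1\cdots x_p=0)$ and $B_Y=\sum b_i(y_i=0)|_Y$, where the $x_i$ and $y_i$
are local coordinates on a smooth variety and $b_i\in\R$. We always take
$Y$ equidimensional. We write $B_Y^{<1}$, $B_Y^{=1}$, $B_Y^{>1}$ for the parts
of $B_Y$ with the indicated coefficients, and we put
$$
\varphi(B_Y)=\lceil -(B_Y^{<1})\rceil-\lfloor B_Y^{>1}\rfloor .
$$
This is a Cartier divisor, and
\begin{equation}\label{eq-phi}
B_Y+\varphi(B_Y)=B_Y^{=1}+\{B_Y\},
\end{equation}
where $\{B_Y\}$ is the fractional part.
\end{notation}

\begin{defn}[Log pairs]\label{def-pair}
A \emph{log pair} $(V,B)$ consists of an equidimensional $S_2$ scheme $V$,
a big Gorenstein open subset $U\subset V$, an $\R$-Cartier divisor $B$ on $U$,
and an $\R$-line bundle on $V$ whose restriction to $U$ is the class of
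$\omega_U+B$. We denote this $\R$-line bundle by $K_V+B$. We do not assume
that $V$ is reduced or that $B$ is effective.
\end{defn}

\begin{notation}[Log discrepancies]\label{not-disc}
Let $(V,B)$ be a log pair. Since $V$ has no embedded points, its non-reduced
locus is a union of irreducible components. Let $V_0$ be the reduced union
of the other components, and let $\nu:V^\nu\to V$ be the normalization of
$V_0$. We extend rational functions and rational top forms on $V^\nu$ by zero
at the non-reduced generic points of $V$. By duality for finite morphisms,
this gives
$$
\nu_*\omega_{V^\nu}\subset\omega_{V_0}
=\mathcal Hom(\cO_{V_0},\omega_V)\subset\omega_V .
$$
The sheaf $\omega_{V_0}$ consists of the sections of $\omega_V$ whose germs at
the non-reduced generic points are zero.

A \emph{branch} at a codimension one point $\xi\in V$ is a point
$q\in\nu^{-1}(\xi)$. If $\eta_0$ generates $\omega_{V,\xi}$, we put
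$c_q=-\ord_q\eta_0$. The inclusion above shows that $c_q\geq0$. It also shows
that $V$ is normal at $\xi$ if it is reduced at $\xi$ and $c_q=0$ for all
branches at $\xi$. We define
$$
B^\nu=\sum_q c_q\overline{\{q\}}+\nu^*B,
$$
where $\nu^*B$ is extended from $\nu^{-1}(U)$ by taking closures. Then
$K_{V^\nu}+B^\nu$ is $\R$-Cartier with class $\nu^*(K_V+B)$.

For a prime divisor $E$ over $V^\nu$, we write $\ell(E,V,B)$ for its
\emph{log discrepancy} with respect to $(V^\nu,B^\nu)$, that is, the discrepancy
plus one. The \emph{center} of $E$ is the closure of its image in $V$.
\end{notation}

\begin{lem}\label{lem-snc}
Let $(W,B_W)$ be a simple normal crossing pair with $W$ smooth, and let $t$ be
a regular function on $W$. The following are equivalent.
\begin{itemize}
\item[(a)] $t$ is a section of $\cO_W(\varphi(B_W))$.
\item[(b)] $\ell(E,W,B_W)+\ord_Et>0$ for every component $E$ of $B_W^{>1}$.
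\item[(c)] $\ell(E,W,B_W)+\ord_Et>0$ for every prime divisor $E$ over $W$ with
$\ell(E,W,B_W)<0$.
\end{itemize}
\end{lem}

\begin{proof}
An integer $m$ satisfies $m>b-1$ if and only if $m\geq\lfloor b\rfloor$. Hence
(a) and (b) are equivalent. Clearly (c) implies (b). Assume (a) and put
$\Theta=B_W^{=1}+\{B_W\}$. By \eqref{eq-phi},
$$
\ell(E,W,B_W)+\ord_Et\geq\ell(E,W,\Theta)\geq0 .
$$
If $\ell(E,W,\Theta)=0$, then the center of $E$ is a stratum of $B_W^{=1}$. Near
its generic point we have $B_W=\Theta$, so $\ell(E,W,B_W)=0$. This proves (c).
\end{proof}

For a normal variety with an effective divisor, the following ideal is the
non-lc ideal of \cite{ambro} and \cite{fujino-nonlc}.

\begin{defn}[Non-lc ideal and strata]\label{def-nlc}
Let $(V,B)$ be a log pair. We define an ideal sheaf $\cJ(V,B)\subset\cO_V$.
A regular function $t$ on an open set $V'$ belongs to it if
\begin{itemize}
\item the germ of $t$ is zero at every non-reduced generic point of $V'$, and
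\item $\ell(E,V,B)+\ord_Et>0$ whenever $\ell(E,V,B)<0$ and the center of $E$
meets $V'$.
\end{itemize}
By Lemma \ref{lem-snc}, the second condition can be tested on one log
resolution $(W,B_W)$ of $(V^\nu,B^\nu)$, where $B_W$ is the crepant pull-back.
Hence $\cJ(V,B)$ is coherent. It defines a closed subscheme $\Nlc(V,B)$,
whose support is the union of the non-reduced locus of $V$ and the image
of $\Supp B_W^{>1}$.

A \emph{stratum} of $(V,B)$ is a subvariety, not contained in $\Nlc(V,B)$, which
is either an irreducible component of $V$ or the center of some $E$ with
$\ell(E,V,B)=0$. A \emph{stratum point} is the generic point of a stratum.
If $B$ is effective and $v\notin\Nlc(V,B)$, then $(V,B)$ is
\emph{semi-log canonical} (\emph{slc}) at $v$.
\end{defn}

A reduced Gorenstein scheme with $c_q\leq1$ for all $q$ has only nodes in
codimension one. So we recover the usual notions of slc pair and slc stratum
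(\cite[Section 2]{fujino-slc}). For simple normal crossing pairs we recover the
strata of \cite[Definition 2.4]{fujino-pull}.

\begin{rem}\label{rem-field}
These definitions make sense over any field of characteristic zero.
Normalizations and log resolutions commute with extensions of such fields.
Thus, after a field extension, the support of the non-lc locus is replaced
by its inverse image, and the strata are replaced by the irreducible
components of their inverse images.
\end{rem}

We normalize Poincar\'e residues by $\Res(\frac{dx}{x}\wedge\rho)=\rho|_{x=0}$.
The next lemma is a form of Rosenlicht's description of the dualizing sheaf.

\begin{lem}\label{lem-res}
Let $(V,B)$ be a log pair and let $\xi\in V_0$ be a point of codimension one.
Let $\theta$ be a rational top form on $V^\nu$ with $\ord_q\theta\geq-1$ for all
branches $q$ at $\xi$. Then $\theta\in\omega_{V,\xi}$ if and only if
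$$
\sum_{q\in\nu^{-1}(\xi)}\Tr_{\kappa(q)/\kappa(\xi)}\Res_q\theta=0 .
$$
\end{lem}

\begin{proof}
By Notation \ref{not-disc}, it suffices to test whether
$\theta\in\omega_{V_0,\xi}$. Choose $t_1,\dots,t_{n-1}\in\cO_{V_0,\xi}$ lifting a
transcendence basis of $\kappa(\xi)$, and put $k=\mathbb C(t_1,\dots,t_{n-1})$.
Then $\cO_{V_0,\xi}$ is a local ring of a reduced curve over $k$. Dividing by
$dt_1\wedge\dots\wedge dt_{n-1}$, we regard $\theta$ as a differential on this
curve and the sum in the statement as an element $a\in\kappa(\xi)$. By
Rosenlicht's theorem (\cite[Section 5.2]{conrad}, applied over $\bar k$),
$\theta$ lies in the dualizing module if and only if
$\sum_q\Tr_{\kappa(q)/k}\Res_q(s\theta)=0$ for all $s\in\cO_{V_0,\xi}$. Since the
poles are simple, this sum equals $\Tr_{\kappa(\xi)/k}(s(\xi)a)$. It vanishes
for all $s$ if and only if $a=0$.
\end{proof}

\section{Flat pull-back of quasi-log structures}\label{sec3}

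This section contains the full statement of the main theorem. We first fix
the definition of quasi-log schemes, which is due to Ambro \cite{ambro}, in the
form given in \cite[Definition 3.2]{fujino-pull}. A simple normal crossing pair
$(Y,B_Y)$ is \emph{globally embedded} if $Y$ is a divisor on a smooth variety
$M$ and $B_Y=D|_Y$, where $D$ is an $\R$-divisor on $M$ having no component
in common with $Y$ and $\Supp(Y+D)$ has simple normal crossings.

\begin{defn}[Quasi-log schemes]\label{def-qlog}
Let $\omega$ be an $\R$-line bundle on a scheme $X$. A \emph{quasi-log structure}
on $[X,\omega]$ is given by a closed subscheme $X_{-\infty}\subset X$ and a proper
morphism $f:(Y,B_Y)\to X$ from a globally embedded simple normal crossing pair
such that
\begin{itemize}
\item[(1)] $f^*\omega=K_Y+B_Y$ in $\Pic(Y)\otimes\R$, and
\item[(2)] pull-back of functions gives an isomorphism
$\cI_{X_{-\infty}}\to f_*\cO_Y(\varphi(B_Y))$.
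\end{itemize}
We call $f$ a \emph{quasi-log resolution} and $X_{-\infty}$ the
\emph{non-qlc locus}. The \emph{qlc strata} are those images of strata of
$(Y,B_Y)$ that are not contained in $X_{-\infty}$. The structure is
\emph{quasi-log canonical} (\emph{qlc}) if $X_{-\infty}=\emptyset$.
\end{defn}

Condition (2) implies $f(\Supp B_Y^{>1})\subset X_{-\infty}$. We allow the
degenerate case $X_{-\infty}=X$, in which $Y$ may be empty. This is needed
even for the pull-back to an open subset contained in $X_{-\infty}$.

We will use the following result of Fujino.

\begin{thm}[{\cite[Theorem 4.9]{fujino-pull}}]\label{thm-fujino}
Suppose that $(1)$ and $(2)$ hold for a proper morphism $f:(Y,B_Y)\to X$ from a
quasi-projective simple normal crossing pair, which need not be embedded.
Then $[X,\omega]$ has a quasi-log structure with the same non-qlc locus and
the same qlc strata.
\end{thm}

\begin{defn}[Families of pairs]\label{def-family}
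A \emph{family of pairs} $h:(X',\Delta)\to X$ consists of the following data.
\begin{itemize}
\item A flat morphism $h:X'\to X$ whose fibers are $S_2$ and of a fixed pure
dimension.
\item An open set $U'\subset X'$ that meets every fiber in a big Gorenstein open
subset.
\item A nonnegative real combination $\Delta$ of effective Cartier divisors on
$U'$ that are flat over $X$.
\item An $\R$-line bundle $K_{X'/X}+\Delta$ on $X'$ whose restriction to $U'$ is
the class of $\omega_{U'/X}+\Delta$.
\end{itemize}
\end{defn}

The sheaf $\omega_{U'/X}$ is invertible and commutes with base change. Hence
families of pairs are stable under base change, and every fiber
$(X'_x,\Delta_x)$ is a log pair over $\kappa(x)$.

Let $f:(Y,B_Y)\to X$ be a quasi-log resolution, and form the fiber product
$$
\xymatrix{
V\ar[r]^{g}\ar[d]_{p}&Y\ar[d]^{f}\\
X'\ar[r]_{h}&X.
}
$$
Since $Y$ is equidimensional and Gorenstein and $g$ is flat with
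equidimensional $S_2$ fibers, $V$ is equidimensional and $S_2$. The open set
$U=p^{-1}(U')$ is big and Gorenstein, and
$\omega_U=\omega_{U/Y}\otimes g^*\omega_Y$. We put
$$
\Delta_V=p^*\Delta,\qquad B=\Delta_V+g^*B_Y,\qquad
\omega'=h^*\omega+K_{X'/X}+\Delta .
$$
Then $(V,B)$ is a log pair with $K_V+B=p^*\omega'$.

\begin{thm}[Main theorem]\label{thm-main}
Let $[X,\omega]$ be a quasi-log scheme with quasi-log resolution $f$, and let
$h:(X',\Delta)\to X$ be a family of pairs. Then $[X',\omega']$ has a quasi-log
structure with the following properties. Here $x'\in X'$ and $x=h(x')$.
\begin{itemize}
\item[(i)] \textup{(General formula).} We have
$$
\cI_{X'_{-\infty}}=\{t\in h^*\cI_{X_{-\infty}}\mid p^*t\in\cJ(V,B)\}.
$$
The qlc strata are those $p$-images of strata of $(V,B)$ that are not
contained in $X'_{-\infty}$.
\item[(ii)] \textup{(Slc points of fibers).} If $(X'_x,\Delta_x)$ is slc at $x'$,
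then $\cI_{X'_{-\infty}}=h^*\cI_{X_{-\infty}}$ near $x'$.
\item[(iii)] \textup{(Non-slc points of fibers).} If $x$ is the generic point of
a qlc stratum and $(X'_x,\Delta_x)$ is not slc at $x'$, then $x'\in X'_{-\infty}$.
\item[(iv)] \textup{(Qlc strata).} Assume that $(X'_x,\Delta_x)$ is slc at $x'$.
Then $x'$ is the generic point of a qlc stratum of $[X',\omega']$ if and only if
$x$ is the generic point of a qlc stratum of $[X,\omega]$ and $x'$ is a stratum
point of $(X'_x,\Delta_x)$.
\end{itemize}
\end{thm}

\begin{rem}
The quasi-log resolution of $X'$ that we construct involves choices. The
structure is natural in the sense that, by (i), its non-qlc locus and its qlc
strata depend only on $f$ and the family. If all fibers are slc, then by (ii)
and (iv) they depend on $f$ only through $X_{-\infty}$ and the qlc strata of $X$.
Note also that $X'_{-\infty}\neq X'$ as soon as some fiber over
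$X\setminus X_{-\infty}$ has a generically reduced component, by (ii).
\end{rem}

\section{On quasi-log resolutions of log pairs}\label{sec4}

The first lemma lets us construct a quasi-log resolution near finitely many
points only. The choice of an ambient space in its proof follows
\cite[Proposition 10.59]{kollar-sing} and \cite[Lemma 4.6]{fujino-pull}.

\begin{lem}\label{lem-complete}
Let $Z^\circ$ be a quasi-projective simple normal crossing variety and let
$\sigma^\circ:Z^\circ\to V$ be a morphism to a scheme. After replacing $Z^\circ$ by
an open subset that meets all of its strata, we can find a quasi-projective
simple normal crossing variety $Z$ containing $Z^\circ$ as a dense open subset
such that
\begin{itemize}
\item[(1)] $\sigma^\circ$ extends to a proper morphism $\sigma:Z\to V$, and
\item[(2)] $Z\setminus Z^\circ$ is the support of a reduced Cartier divisor $G$, and
$(Z,G)$ is a simple normal crossing pair.
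\end{itemize}
In particular, every stratum of $Z$ meets $Z^\circ$.
\end{lem}

\begin{proof}
Take a Nagata compactification $\overline V$ of $V$ and a reduced projective
compactification $\overline Z$ of $Z^\circ$. The closure of the graph of
$\sigma^\circ$ in $\overline Z\times\overline V$ is proper over $\overline Z$, and
it is an isomorphism over $Z^\circ$. By Raynaud--Gruson, it is dominated by a
blow-up of $\overline Z$ with center disjoint from $Z^\circ$
(\cite[Tag 081T]{stacks}). So we may assume that $\sigma^\circ$ extends to
$\overline Z\to\overline V$, with $\overline Z$ still projective. The inverse
image $Z_1$ of $V$ is quasi-projective and is proper over $V$.

Put $n=\dim Z^\circ$ and embed $\overline Z$ in $\PP^N$ with $N\geq n+1$. Choose
a closed point on every stratum of $Z^\circ$. Let $\overline M$ be the
intersection of $N-n-1$ general hypersurfaces of large degree containing
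$\overline Z$. It is a variety of pure dimension $n+1$. It is smooth at the chosen
points, because the embedding dimension of $\overline Z$ there is at most $n+1$.
Put $M_1=\overline M\setminus(\overline Z\setminus Z_1)$, and let $M^\circ$ be the
complement of $Z_1\setminus Z^\circ$ in the smooth locus of $M_1$. We replace
$Z^\circ$ by $Z^\circ\cap M^\circ$, which is a simple normal crossing divisor on
$M^\circ$.

By Hironaka's theorem and Szab\'o's resolution lemma (\cite{szabo}), there is a
projective birational morphism $M\to M_1$, which is an isomorphism over
$M^\circ$, with the following properties. The variety $M$ is smooth, the set
$G_M=M\setminus M^\circ$ is a divisor, and $Z+G_M$ has simple normal crossings,
where $Z$ is the closure of $Z^\circ$. Then $Z\to Z_1\to V$ and $G=G_M|_Z$ are as
required.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop-key}
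Let $(V,B)$ be a log pair and let $A$ be a Cartier divisor on $V$ such that
\begin{equation}\label{eq-star}
B+A|_U\ \text{is effective, and $A$ is effective on}\ V\setminus\Nlc(V,B).
\end{equation}
Then there are a quasi-projective simple normal crossing pair $(Z,B_Z)$, a
proper morphism $\sigma:Z\to V$, and an injective $\cO_V$-linear map
$$
j:\sigma_*\cO_Z(\varphi(B_Z))\longrightarrow\cO_V(A)
$$
with the following properties.
\begin{itemize}
\item[(1)] $K_Z+B_Z=\sigma^*(K_V+B)$ in $\Pic(Z)\otimes\R$.
\item[(2)] If $t$ is a local section of $\cJ(V,B)$, then $\sigma^*t$ is a section of
$\cO_Z(\varphi(B_Z))$ and $j(\sigma^*t)=t$. Conversely, every regular function in
the image of $j$ belongs to $\cJ(V,B)$.
\item[(3)] The strata of $(V,B)$ are exactly those images of strata of $(Z,B_Z)$
that are not contained in $\Nlc(V,B)$.
\end{itemize}
\end{prop}

\begin{proof}
If $V^\nu$ is empty, we take $Z=\emptyset$. Assume that it is not. Put
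$\Theta=B+A|_U$. For a codimension one point $q\in V^\nu$, let $\beta_q$ be the
coefficient of $B^\nu$ at $q$ and let $\theta_q\geq0$ be that of $\nu^*\Theta$.
Since $\Theta$ is effective, $\theta_q=0$ if and only if
$\nu(q)\notin\Supp\Theta$. If $\eta_\xi$ generates $\omega_U(-A)$ at $\xi=\nu(q)$,
then
\begin{equation}\label{eq-order}
\ord_q\eta_\xi=\ord_q\nu^*A-c_q=\theta_q-\beta_q .
\end{equation}
We call $q$ \emph{special} if $\beta_q=1$ and $\theta_q=0$. Let $\Xi\subset V$ be
the finite set of images of special branches.

\begin{step}[Choice of a form]
On a separated scheme, finitely many points of codimension at most one lie in
a common affine open set (\cite[Tag 09NN]{stacks}). So there is an affine open
set $V^\circ\subset U\setminus\Supp\Theta$ containing $\Xi$ and the generic points
of $V$. Let $R$ be its semilocal ring at these points. We have $\Pic(R)=0$.
Choose a generator $\eta$ of $\omega_U(-A)\otimes R$, and let $K_U$ be the
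Cartier divisor of $\eta$ as a rational section of $\omega_U$.

Let $\Div_\Xi$ denote the group of Cartier divisors that are trivial at all
points of $\Xi$. The sequence
$$
R^*\longrightarrow\Div_\Xi(V)\longrightarrow\Pic(V)\longrightarrow0
$$
is exact, as is the corresponding sequence for $U$. Both remain exact after
tensoring with $\R$. Choose $\Lambda\in\Div_\Xi(V)\otimes\R$ representing $K_V+B$.
The divisor $K_U+B=(K_U-A)+\Theta$ lies in $\Div_\Xi(U)\otimes\R$ and has the same
class as $\Lambda|_U$. After changing $\Lambda$ by an element of $R^*\otimes\R$, we
may therefore assume that
$$
\Lambda|_U=K_U+B .
$$
We shrink $V^\circ$ so that the Cartier divisors occurring in $\Lambda$ are trivial
on it.
\end{step}

\begin{step}[Rational curves]\label{step-curves}
Fix $\xi\in\Xi$ and put $\kappa=\kappa(\xi)$. Let $F=\prod_q\kappa(q)$, where $q$
runs over the special branches at $\xi$. This is a finite \'etale algebra over an
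infinite field, so $F=\kappa[u]$ for some $u=(u_q)$. By $z\mapsto u$, we regard
$\Spec F$ as a reduced divisor $D_\xi$ on $\Spec\kappa[z]\subset\PP^1_\kappa$.

By \eqref{eq-order}, $\eta$ has a simple pole at every special branch. Fix a
nonzero top form $\mu$ of $\kappa/\mathbb C$ and write
$$
\rho_q=\Res_q\eta=r_q\mu,\qquad r=(r_q)\in F^* .
$$
We define a differential on $\PP^1_\kappa$ by
\begin{equation}\label{eq-alpha}
\alpha_\xi=\Bigl(\Tr_{F/\kappa}(r)-\Tr_{F(z)/\kappa(z)}\frac{r}{z-u}\Bigr)dz .
\end{equation}
It has simple poles along $D_\xi$ with residue $-r$, and no other pole on the
affine line. At infinity it is regular if $\Tr(r)=0$, and it has a double pole
otherwise. In both cases,
\begin{equation}\label{eq-poles}
\text{the simple poles of $\alpha_\xi$ are exactly the points of $D_\xi$.}
\end{equation}
Moreover,
\begin{equation}\label{eq-trace}
\Tr(r)=0\quad\text{if}\quad\xi\notin\Nlc(V,B).
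\end{equation}
Indeed, in this case $V$ is reduced at $\xi$, and $\ord_q\eta=-\beta_q\geq-1$ for
all branches at $\xi$, with equality only for the special ones. By
\eqref{eq-star}, $A$ is effective at $\xi$, so $\eta\in\omega_{V,\xi}$. Thus
\eqref{eq-trace} follows from Lemma \ref{lem-res}.
\end{step}

\begin{step}[Construction of $(Z,B_Z)$]
We shrink the affine set $V^\circ$ around $\Xi$ and the generic points so that
the following hold.
\begin{itemize}
\item $W^\circ=\nu^{-1}(V^\circ)$ is smooth.
\item The varieties $T_\xi=\overline{\{\xi\}}\cap V^\circ$, for $\xi\in\Xi$, are smooth
and disjoint.
\item The closure $D^\circ_\xi\subset W^\circ$ of the special branches at $\xi$ is finite
\'etale over $T_\xi$, and $u$ embeds it as a closed subscheme of
$P^\circ_\xi=T_\xi\times\mathbb A^1$.
\end{itemize}
Glue each $P_\xi^\circ$ to $W^\circ$ along $D_\xi^\circ$, by taking the fiber product
of the coordinate rings. We obtain an affine simple normal crossing variety
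$Z^\circ$ with a morphism to $V^\circ$.

Let $\eta_Z$ be the rational top form on $Z^\circ$ that equals $\eta$ on $W^\circ$ and
$\alpha_\xi\wedge\mu$ on $P_\xi^\circ$. Along $D_\xi^\circ$ these two forms have simple
poles with opposite residues. Hence $\eta_Z$ generates $\omega_{Z^\circ}$ at the
generic points of all strata of $Z^\circ$. We replace $Z^\circ$ by the open set where
$\eta_Z$ is a generator and apply Lemma \ref{lem-complete}. This gives a proper
morphism
$$
\sigma:Z=W\cup\bigcup_{\xi\in\Xi}P_\xi\longrightarrow V,
$$
where $W$ and $P_\xi$ correspond to $W^\circ$ and $P_\xi^\circ$. Every stratum of $Z$
meets $Z^\circ$. Therefore $W$ is smooth, the $P_\xi$ are smooth and disjoint, and
$W\cap P_\xi$ is the disjoint union of smooth divisors $D_q$, one for each special
branch $q$ at $\xi$. The morphism $W\to V$ factors through a proper birational
morphism $W\to V^\nu$. The generic fiber of $P_\xi\to\overline{\{\xi\}}$ is a regular
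proper curve with function field $\kappa(z)$, so it is $\PP^1_\kappa$.

The pull-back $\sigma^*\Lambda$ is defined because $\Lambda$ is trivial at $\Xi$. Let
$K_Z$ be the Cartier divisor of the rational section $\eta_Z$ of $\omega_Z$, and put
$$
B_Z=\sigma^*\Lambda-K_Z .
$$
Then (1) holds. The divisor $B_Z$ is a real combination of Cartier divisors
supported on $Z\setminus Z^\circ$. Hence $(Z,B_Z)$ is a simple normal crossing pair
by Lemma \ref{lem-complete} (2). By adjunction, it induces on $W$ and on $P=P_\xi$
the divisors
\begin{equation}\label{eq-BW}
B_W=\sigma^*\Lambda|_W-\dv\eta,\qquad
B_P=\sigma^*\Lambda|_P-\dv(\alpha_\xi\wedge\mu).
\end{equation}
They contain the double locus with coefficient one. Thus
$\varphi(B_Z)|_W=\varphi(B_W)$ and $\varphi(B_Z)|_P=\varphi(B_P)$. Since
$\Lambda|_U=K_U+B$, the pair $(W,B_W)$ is a crepant log resolution of
$(V^\nu,B^\nu)$.
\end{step}

\begin{step}[The map $j$]
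Let $V'\subset V$ be open and let $s$ be a section of $\cO_Z(\varphi(B_Z))$ on
$\sigma^{-1}(V')$. We define $j(s)\in\cK_V(V')$ to be the rational function $s|_W$,
extended by zero at the non-reduced generic points.

Let $\xi\in\Xi\cap V'$. The section $s$ is a regular function at the generic points
of $W\cap P_\xi$, so it has a value $\bar s\in F$ there. On the generic fiber
$\PP^1_\kappa$ of $P=P_\xi$ we have $B_P=-\dv\alpha_\xi$. By \eqref{eq-poles}, we get
$\varphi(B_P)=\dv\alpha_\xi+D_\xi$ on this curve. So the differential
$(s|_P)\alpha_\xi$ is regular outside $D_\xi$, and it has at most simple poles along
$D_\xi$, with residue $-\bar sr$. The residue theorem gives
\begin{equation}\label{eq-restheorem}
\Tr_{F/\kappa}(\bar sr)=0 .
\end{equation}
If $j(s)=0$, then $\bar s=0$, so $(s|_P)\alpha_\xi$ is a regular differential on
$\PP^1_\kappa$ and $s|_P=0$. If $\xi\in\Xi\setminus V'$, then $P_\xi$ does not meet
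$\sigma^{-1}(V')$. Hence $j$ is injective.

We now show that $j(s)$ is a section of $\cO_V(A)$. Since $V$ is $S_2$, it suffices
to check this at a codimension one point $\xi\in V'$. We may assume that
$\xi\in V_0$, since otherwise $j(s)=0$ near $\xi$. Let $\eta_\xi$ generate
$\omega_U(-A)$ at $\xi$, with $\eta_\xi=\eta$ if $\xi\in\Xi$. We must show that
$j(s)\eta_\xi\in\omega_{V,\xi}$. For a branch $q$ at $\xi$, \eqref{eq-phi} and
\eqref{eq-order} give
$$
\ord_q(j(s)\eta_\xi)\geq
\begin{cases}
\theta_q-\{\beta_q\}&\text{if }\beta_q\neq1,\\
\theta_q-1&\text{if }\beta_q=1.
\end{cases}
$$
The right side is greater than $-1$ unless $q$ is special. So $j(s)\eta_\xi$ is
regular at the non-special branches and has at most simple poles at the special
ones. If $\xi\in\Xi$, the sum of the traces of its residues is
$\Tr(\bar sr)\mu$, which is zero by \eqref{eq-restheorem}. If $\xi\notin\Xi$, there
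are no poles. In both cases Lemma \ref{lem-res} gives
$j(s)\eta_\xi\in\omega_{V,\xi}$.
\end{step}

\begin{step}[Log discrepancies on $P_\xi$]
For a special branch $q$ we put $B_q=(B_W-D_q)|_{D_q}$ and
$$
Q_q=D_q\times\PP^1,\qquad B_{Q_q}=B_q\times\PP^1+D_q\times\{0,\infty\}.
$$
This is a simple normal crossing pair, and $Q_q$ is smooth and proper over $V$.
Let $w$ be the coordinate on $\PP^1$ and put $\zeta_q=\frac{dw}{w}\wedge\rho_q$. By
\eqref{eq-BW} and adjunction, $B_{Q_q}+\dv\zeta_q$ is the pull-back of $\Lambda$.

\begin{claim}
Let $\xi\in\Xi\setminus\Nlc(V,B)$ and let $E$ be a prime divisor over $P=P_\xi$.
Then there are a special branch $q$ at $\xi$, a prime divisor $E'$ over $Q_q$, and
a number $\lambda>0$ such that $\ord_E=\lambda\ord_{E'}$ on $\kappa=\kappa(\xi)$ and
$$
\ell(E,P,B_P)\geq\lambda\,\ell(E',Q_q,B_{Q_q}).
$$
In particular, $E$ and $E'$ have the same center on $V$.
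\end{claim}

\begin{proof}[Proof of Claim]
Let $\kappa'/\kappa$ be a finite Galois extension that splits $F$. We extend each
$\kappa$-embedding $\iota:\kappa(q)\to\kappa'$ to a finite field extension
$$
\iota:\kappa(q)(w)\longrightarrow\kappa'(z),\qquad w\longmapsto z-\iota(u_q).
$$
Since $\mu$ is a top form of $\kappa'$, we have $d\iota(u_q)\wedge\mu=0$. Thus
\eqref{eq-alpha} and \eqref{eq-trace} give
$$
\alpha_\xi\wedge\mu
=-\sum_{q,\iota}\frac{\iota(r_q)}{z-\iota(u_q)}\,dz\wedge\mu
=-\sum_{q,\iota}\iota(\zeta_q).
$$
Let $\widetilde E$ be a divisorial valuation of $\kappa'(z)$ over $E$, with
ramification index $e$. For some $(q,\iota)$ we have
$\ord_{\widetilde E}(\alpha_\xi\wedge\mu)\geq\ord_{\widetilde E}\iota(\zeta_q)$. The
restriction of $\ord_{\widetilde E}$ along $\iota$ is $e'\ord_{E'}$ for a positive
integer $e'$ and a divisorial valuation $E'$ of $\kappa(q)(w)$. We put
$\lambda=e'/e$. Then $\ord_E=\lambda\ord_{E'}$ on $\kappa$. So $E'$ has the same
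center on $V$ as $E$, and it has a center on $Q_q$ by properness.

In a finite extension, the number $1+\ord(\theta)$ attached to a top form $\theta$
is multiplied by the ramification index. Hence
$$
1+\ord_E(\alpha_\xi\wedge\mu)\geq\lambda(1+\ord_{E'}\zeta_q).
$$
Local equations of $\Lambda$ at the common center restrict to elements of
$\kappa^*$, so $\ord_E\Lambda=\lambda\ord_{E'}\Lambda$. Subtracting this equality
gives the Claim.
\end{proof}
\end{step}

\begin{step}[Proof of (2)]
If $j(s)$ is a regular function, then it belongs to $\cJ(V,B)$ by the definition
of $j$ and Lemma \ref{lem-snc} for $(W,B_W)$.

Conversely, let $t$ be a section of $\cJ(V,B)$ on an open set $V'$. We work over
$V'$. By Lemma \ref{lem-snc}, $\sigma^*t|_W$ is a section of $\cO_W(\varphi(B_W))$.
Consider $P=P_\xi$ with $\xi\in V'$. If $\xi\in\Nlc(V,B)$, then $t(\xi)=0$ and
$\sigma^*t|_P=0$. Otherwise, let $E$ be a component of $B_P^{>1}$ and take
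$q,E',\lambda$ as in the Claim. Then $\ell(E',Q_q,B_{Q_q})<0$. Since
$\varphi(B_W)|_{D_q}=\varphi(B_q)$, the pull-back of $t$ to $Q_q$ is a section of
$\cO_{Q_q}(\varphi(B_{Q_q}))$. By the Claim and Lemma \ref{lem-snc},
$$
\ell(E,P,B_P)+\ord_Et\geq\lambda\bigl(\ell(E',Q_q,B_{Q_q})+\ord_{E'}t\bigr)>0 .
$$
By Lemma \ref{lem-snc} again, $\sigma^*t|_P$ is a section of $\cO_P(\varphi(B_P))$.
So the regular function $\sigma^*t$ vanishes to the required order along every
component of $B_Z^{>1}$, and it is a section of $\cO_Z(\varphi(B_Z))$. The germs of
$t$ at the non-reduced generic points are zero, so $j(\sigma^*t)=t$.
\end{step}

\begin{step}[Proof of (3)]
The strata of $(Z,B_Z)$ are those of $(W,B_W)$ and those of the pairs
$(P_\xi,B_{P_\xi})$. The strata of $(V,B)$ are exactly those images of strata of
$(W,B_W)$ that are not contained in $\Nlc(V,B)$. It remains to consider a stratum
$C$ of $(P,B_P)$, where $P=P_\xi$, with $\sigma(C)\not\subset\Nlc(V,B)$. Note that
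$\xi\notin\Nlc(V,B)$ in this case.

If $C=P$, then $\sigma(C)=\sigma(D_q)$ for a special branch $q$ at $\xi$. Otherwise
$C$ is the center on $P$ of some $E$ with $\ell(E,P,B_P)=0$. The Claim gives a
divisor $E'$ with $\ell(E',Q_q,B_{Q_q})\leq0$ whose center on $V$ is $\sigma(C)$.
The support of $B_{Q_q}^{>1}$ maps into $\Nlc(V,B)$. Hence the center of $E'$ on
$Q_q$ is a stratum of $(Q_q,B_{Q_q})$. Its projection to $D_q$ is a stratum of
$(W,B_W)$ with image $\sigma(C)$. In both cases $\sigma(C)$ is a stratum of $(V,B)$.
\end{step}

This completes the proof of Proposition \ref{prop-key}.
\end{proof}

As a consequence, log pairs can take the place of simple normal crossing
pairs in Definition \ref{def-qlog}.

\begin{thm}\label{thm-criterion}
Let $(V,B)$ be a log pair and let $A$ be a Cartier divisor satisfying
\eqref{eq-star}. Let $p:V\to X$ be a proper morphism, and let $\omega$ be an
$\R$-line bundle on $X$ with $p^*\omega=K_V+B$. Assume that pull-back of functions
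maps a coherent ideal $\cI_0\subset\cO_X$ isomorphically onto $p_*\cO_V(A)$. Then
$[X,\omega]$ has a quasi-log structure with
$$
\cI_{X_{-\infty}}=\{t\in\cI_0\mid p^*t\in\cJ(V,B)\}.
$$
Its qlc strata are those $p$-images of strata of $(V,B)$ that are not contained in
$X_{-\infty}$.
\end{thm}

\begin{proof}
Define $X_{-\infty}$ by the displayed ideal, which is coherent. Take $(Z,B_Z)$,
$\sigma$, and $j$ from Proposition \ref{prop-key}. By Proposition
\ref{prop-key} (2), pull-back of functions gives a map
$$
\cI_{X_{-\infty}}\longrightarrow(p\circ\sigma)_*\cO_Z(\varphi(B_Z)).
$$
It is injective because $j(\sigma^*p^*t)=p^*t$. Let $s$ be a local section of the
target. By assumption, $j(s)=p^*t$ for some $t\in\cI_0$. By Proposition
\ref{prop-key} (2), we have $p^*t\in\cJ(V,B)$ and $j(\sigma^*p^*t)=j(s)$. Hence
$t\in\cI_{X_{-\infty}}$ and $s=\sigma^*p^*t$. So the map is an isomorphism.

The definition of $X_{-\infty}$ gives $p(\Nlc(V,B))\subset X_{-\infty}$. Thus the
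description of the qlc strata follows from Proposition \ref{prop-key} (3). We
conclude by applying Theorem \ref{thm-fujino} to $p\circ\sigma$.
\end{proof}

\section{Fibers and the proof of the main theorem}\label{sec5}

We now compare the singularities of $(V,B)$ with those of the fibers. Arguments
of this kind are standard for locally stable families; see
\cite[Chapters 2 and 4]{kollar-fam} and \cite{patakfalvi}. We include proofs in
the generality we need.

They rest on Kawakita's inversion of adjunction \cite{kawakita}, which is the
following statement. Let $N$ be normal, let $S$ be a reduced divisor, and let $D$ be
an effective $\R$-divisor with no component in common with $S$, such that
$K_N+S+D$ is $\R$-Cartier. Then $(N,S+D)$ is log canonical near $S$ if and only if
the normalization of $S$, together with the different of $D$, is log canonical.

\begin{lem}\label{lem-adj}
Let $(V,D)$ be a log pair with $D$ effective, and let $S$ be an effective Cartier
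divisor on $V$. Assume that $S$ is $S_2$, that $U\cap S$ is big in $S$, and that
$\Supp D$ contains no generic point of $S$. Then, for $v\in S$, the pair $(V,S+D)$
is slc at $v$ if and only if $(S,D|_S)$ is slc at $v$.
\end{lem}

\begin{proof}
We may shrink $V$ around $v$. If $(S,D|_S)$ is slc, then $S$ is reduced. Hence $V$ is
reduced near $S$ and is regular at the generic points of $S$. If $(V,S+D)$ is slc,
then $V$ is reduced, and $c_q+\ord_q\nu^*S\leq1$ for every branch $q$ at a generic
point of $S$. Then $c_q=0$ and $\ord_q\nu^*S=1$.

In either case we may therefore assume that $V$ and $S$ are reduced and that $V$ is
regular at the generic points of $S$. Then $\nu^*S$ is reduced, it has no component
in common with the effective divisor $D^\nu$, and its normalization is $S^\nu$. All
codimension one points of $S^\nu$ lie over $U$, where the residue map identifies
$\omega_U(S)|_S$ with $\omega_{U\cap S}$. So the different of $D^\nu$ on $S^\nu$ is
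$(D|_S)^\nu$. Now apply Kawakita's theorem to $(V^\nu,\nu^*S+D^\nu)$.
\end{proof}

\begin{lem}\label{lem-fiber}
Let $(Y,B_Y)$ be a simple normal crossing pair and let $g:(V,\Delta_V)\to Y$ be a
family of pairs. Put $B=\Delta_V+g^*B_Y$. Let $v\in V$ be a point such that
$y=g(v)\notin\Supp B_Y^{>1}$.
\begin{itemize}
\item[(1)] If the fiber $(V_y,\Delta_y)$ is slc at $v$, then $v\notin\Nlc(V,B)$. The
converse holds if $y$ is a stratum point of $(Y,B_Y)$.
\item[(2)] Assume that $(V_y,\Delta_y)$ is slc at $v$. Then $v$ is a stratum point of
$(V,B)$ if and only if $y$ is a stratum point of $(Y,B_Y)$ and $v$ is a stratum point
of $(V_y,\Delta_y)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y_i$ be the irreducible components of $Y$, and write
$(K_Y+B_Y)|_{Y_i}=K_{Y_i}+B_{Y_i}$. Put $V_i=V\times_YY_i$ and
$B_i=\Delta_V|_{V_i}+g^*B_{Y_i}$. By flatness, the generic points of $V$ lie over
those of $Y$. Together with $\omega_U=\omega_{U/Y}\otimes g^*\omega_Y$, this shows that
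$(V^\nu,B^\nu)$ is the disjoint union of the pairs $(V_i^\nu,B_i^\nu)$, and that
$\Nlc(V,B)=\bigcup_i\Nlc(V_i,B_i)$ as sets. Moreover, for any $Y_i$ containing $y$,
the point $y$ is a stratum point of $(Y,B_Y)$ if and only if it is one of
$(Y_i,B_{Y_i})$. So we may assume that $Y$ is smooth.

Complete the equations of the components of $B_Y$ through $y$ to a regular system
of parameters of $\cO_{Y,y}$. After shrinking $Y$, we obtain a reduced simple normal
crossing divisor $\Sigma=\Sigma_1+\dots+\Sigma_m$ such that $B_Y\leq\Sigma$ and
$\bigcap_i\Sigma_i=\overline{\{y\}}$. The point $y$ is a stratum point if and only if
$B_Y=\Sigma$.

Apply Lemma \ref{lem-adj} successively to the families over
$$
Y\supset\Sigma_1\supset\Sigma_1\cap\Sigma_2\supset\dots\supset\overline{\{y\}}.
$$
Its hypotheses hold because each of these bases is smooth. The last family has
generic fiber $(V_y,\Delta_y)$. We obtain
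\begin{equation}\label{eq-ioa}
(V,\Delta_V+g^*\Sigma)\ \text{is slc at $v$}
\iff(V_y,\Delta_y)\ \text{is slc at $v$}.
\end{equation}
This proves (1).

We turn to (2). Suppose that $B_Y\neq\Sigma$. Then $v$ is not a generic point of $V$.
By \eqref{eq-ioa}, every $E$ with center $\overline{\{v\}}$ satisfies
$\ell(E,V,B)\geq\ord_Eg^*(\Sigma-B_Y)>0$. So $v$ is not a stratum point.

Suppose that $B_Y=\Sigma$. If $v$ is a generic point of $V_y$, then $g$ is smooth at
$v$ and $v\notin\Supp\Delta_V$. In this case $v$ is a stratum point of both $(V,B)$
and $(V_y,\Delta_y)$. Otherwise, by prime avoidance, there is
$s\in\mathfrak m_{V,v}$ that does not vanish identically on any stratum of $(V,B)$
or of $(V_y,\Delta_y)$ through $v$, except possibly the closure of $v$. In
particular, $s$ is a nonzerodivisor on $V_y$ at $v$. So $H=(s=0)$ is an effective
Cartier divisor that is flat over $Y$ near $v$. A log resolution shows that, for
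either of the two pairs, $v$ is not a stratum point if and only if the pair remains
slc at $v$ after adding $\varepsilon H$ for $0<\varepsilon\ll1$. By \eqref{eq-ioa} for
$\Delta_V+\varepsilon H$, this condition is the same for both pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $A=g^*\varphi(B_Y)$ and $\Theta_Y=B_Y^{=1}+\{B_Y\}$. By \eqref{eq-phi},
$$
\Theta:=B+A|_U=\Delta_V+g^*\Theta_Y
$$
is effective. The divisor $A$ is effective outside $g^{-1}(\Supp B_Y^{>1})$. By
flatness, a generic point $\xi$ of this set has codimension one and lies over a generic
point of $\Supp B_Y^{>1}$. Either $V$ is non-reduced at $\xi$, or $B^\nu$ has
coefficient greater than one at a branch at $\xi$. Hence $\xi\in\Nlc(V,B)$, and
\eqref{eq-star} holds.

Since $h$ is flat, $h^*\cI_{X_{-\infty}}$ is an ideal of $\cO_{X'}$. By flat base
change, pull-back of functions gives an isomorphism
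$$
h^*\cI_{X_{-\infty}}\simeq h^*f_*\cO_Y(\varphi(B_Y))\simeq p_*\cO_V(A).
$$
Theorem \ref{thm-criterion} now gives a quasi-log structure on $[X',\omega']$ that
satisfies (i).

For the other assertions, note that $V_y=X'_x\otimes_{\kappa(x)}\kappa(y)$ for
$y\in f^{-1}(x)$. We use Remark \ref{rem-field} to pass between these fibers.

(ii) Let $t\in(h^*\cI_{X_{-\infty}})_{x'}$. Since $p$ is proper, it suffices to show
that $p^*t\in\cJ(V,B)_v$ for every $v\in p^{-1}(x')$. Let $G$ be the reduced divisor
$\Supp\varphi(B_Y)$. For small $\varepsilon>0$, the coefficients of
$\Theta_Y+\varepsilon G$ are at most one. By Lemma \ref{lem-fiber} (1), the pair
$(V,\Theta+\varepsilon g^*G)$ is slc near $v$. In particular, $V$ is reduced near $v$.

Let $E$ be a divisor over this neighborhood with $\ell(E,V,B)<0$. Since
$\ell(E,V,\Theta)\geq0$, we have $\ord_EA\neq0$, and so $\ord_Eg^*G>0$. As $p^*t$ is a
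section of $\cO_V(A)$, we get
$$
\ell(E,V,B)+\ord_Ep^*t\geq\ell(E,V,\Theta)\geq\varepsilon\ord_Eg^*G>0 .
$$
Thus $p^*t\in\cJ(V,B)_v$. The two coherent ideals agree at $x'$, hence near $x'$.

(iii) Choose a stratum point $y$ of $(Y,B_Y)$ over $x$, and a point $v\in V$ over both
$y$ and $x'$. The fiber $(V_y,\Delta_y)$ is not slc at $v$. By Lemma
\ref{lem-fiber} (1), $v\in\Nlc(V,B)$. Hence $x'\in X'_{-\infty}$ by (i).

(iv) If $x\in X_{-\infty}$, then $x'\in X'_{-\infty}$ and both conditions fail. So
assume that $x\notin X_{-\infty}$. Then $x'\notin X'_{-\infty}$ by (ii), and
$f^{-1}(x)$ is disjoint from $\Supp B_Y^{>1}$. By (i), $x'$ is the generic point of a
qlc stratum if and only if $x'=p(v)$ for a stratum point $v$ of $(V,B)$. By Lemma
\ref{lem-fiber} (2), this means that there are a stratum point $y$ of $(Y,B_Y)$ over
$x$ and a stratum point of $(V_y,\Delta_y)$ over $x'$. By Remark \ref{rem-field}, this
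is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro} and Corollaries \ref{cor-smooth}
and \ref{cor-slc}]
A flat morphism with Gorenstein fibers has locally constant relative dimension. On
each connected component of $X'$, it is therefore a family of pairs with $\Delta=0$,
and Theorem \ref{thm-main} applies. We multiply the resulting quasi-log resolutions by
abelian varieties to make their dimensions equal, and take the disjoint union. This
proves Theorem \ref{thm-intro}.

Corollaries \ref{cor-smooth} and \ref{cor-slc} follow from Theorem \ref{thm-main} (ii)
and (iv). For the first, note that the strata of a smooth fiber are its irreducible
components. For the last assertion of the second, take $X=\Spec\mathbb C$.
\end{proof}

\section{Applications and examples}\label{sec6}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
Theorem \ref{thm-intro} and Remark \ref{rem-field} show that (a) implies (b).

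Assume (b) and take for $S$ a closed point $x\in X$. Then $X'_x$ has a qlc structure,
so it is Du Bois by \cite[Theorem 1.1]{fujino-liu}. In particular it is seminormal.
Being Gorenstein, it has only nodes in codimension one. A Gorenstein Du Bois variety
with only nodes in codimension one is slc by \cite[Theorem 4.2]{doherty}. So all closed
fibers are slc.

Now let $x\in X$ be any point and let $T$ be the smooth locus of $\overline{\{x\}}$. By
Lemma \ref{lem-fiber} (1), $X'\times_XT$ is slc at all closed points, hence everywhere.
Therefore its generic fiber $X'_x$ is slc.
\end{proof}

Theorem \ref{thm-criterion} also applies to products, where neither factor has to be
$S_2$ or equidimensional.

\begin{cor}[Products]\label{cor-product}
Let $[X_1,\omega_1]$ and $[X_2,\omega_2]$ be quasi-log schemes whose non-qlc loci have
ideals $\cI_1$ and $\cI_2$. Then
$[X_1\times X_2,\mathrm{pr}_1^*\omega_1+\mathrm{pr}_2^*\omega_2]$ is a quasi-log scheme
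whose non-qlc locus has ideal $\cI_1\boxtimes\cI_2$. Its qlc strata are the products
$C_1\times C_2$ of qlc strata. In particular, a product of qlc pairs is qlc.
\end{cor}

\begin{proof}
Let $f_i:(Y_i,B_i)\to X_i$ be quasi-log resolutions. Put $V=Y_1\times Y_2$,
$p=f_1\times f_2$, and
$$
B=\mathrm{pr}_1^*B_1+\mathrm{pr}_2^*B_2,\qquad
A=\mathrm{pr}_1^*\varphi(B_1)+\mathrm{pr}_2^*\varphi(B_2).
$$
The scheme $V$ is reduced and Gorenstein. Its normalization is smooth, the support of
$B^\nu$ has simple normal crossings, and $\varphi(B^\nu)=\nu^*A$. It follows that
\eqref{eq-star} holds and that the strata of $(V,B)$ are the products of strata. Lemma
\ref{lem-snc} gives $\cO_V\cap\cO_V(A)\subset\cJ(V,B)$. By the K\"unneth formula,
pull-back of functions identifies $\cI_1\boxtimes\cI_2$ with $p_*\cO_V(A)$. Now apply
Theorem \ref{thm-criterion}.
\end{proof}

The next two examples show that flatness and the $S_2$ condition cannot be omitted. We
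use the vanishing theorem for quasi-log schemes (\cite[Theorem 4.4]{ambro},
\cite[Theorem 6.3.5]{fujino-book}). It says that if $[X,\omega]$ is a projective
quasi-log scheme and $L$ is a line bundle with $L-\omega$ ample, then
$H^i(X,\cI_{X_{-\infty}}\otimes L)=0$ for all $i>0$.

\begin{ex}[Flatness]\label{ex-flat}
Let $X$ be the blow-up of $\PP^2$ at a point, with exceptional curve $E$. Then
$[X,\omega]$ with $\omega=K_X+\frac12E$ is qlc. The inclusion $h:E\to X$ is a morphism
of smooth varieties, so $\omega_{E/X}$ is a line bundle. The class
$\omega'=h^*\omega+\omega_{E/X}=K_E+\frac12E|_E$ has degree $-\frac52$. Thus
$\cO_E(-2)-\omega'$ is ample. But $H^1(E,\cI\otimes\cO_E(-2))\neq0$ for every nonzero
ideal $\cI$. Hence $[E,\omega']$ has no quasi-log structure with $E_{-\infty}\neq E$.
\end{ex}

\begin{ex}[The $S_2$ condition]\label{ex-s2}
Let $X$ be a point, and let $\nu:\PP^2\to X'$ be the identification of two points. There
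is an ample line bundle $H$ on $X'$ with $\nu^*H=\cO(1)$. The class $\omega'=-3H$
restricts to the canonical class on the smooth locus, which is big. So all conditions of
Definition \ref{def-family} hold except $S_2$.

Suppose that $[X',\omega']$ has a quasi-log structure with $\cI=\cI_{X'_{-\infty}}\neq0$.
For $m=1,2$, all cohomology groups of $\nu_*\cO_{\PP^2}\otimes H^{-m}$ vanish. The same
holds for its subsheaf $\cI\otimes H^{-m}$ by the vanishing theorem. So the Hilbert
polynomial of $\nu_*\cO_{\PP^2}/\cI$ has two roots. This is impossible, because this
sheaf is nonzero and its support has dimension at most one.
\end{ex}

When some fibers are not slc, the pull-back does depend on the quasi-log resolution.

\begin{ex}
Let $X=Y=\mathbb A^1$ and $B_Y=b[0]$ with $0\leq b<1$. For every such $b$, we have
$X_{-\infty}=\emptyset$ and the only qlc stratum is $X$. Let
$h:\mathbb A^1\to\mathbb A^1$ be given by $s\mapsto s^2$. Then $B=2b[0]$. So the origin
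is a qlc stratum of the pull-back if $b=\frac12$, it lies in the non-qlc locus if
$b>\frac12$, and it is neither if $b<\frac12$. In particular, the assumption on $x$ in
Theorem \ref{thm-main} (iii) is necessary.
\end{ex}

Finally, singularities of $V$ worse than nodes occur even when both $X$ and the
pull-back are qlc.

\begin{ex}
Let $f:Y\to X=\mathbb A^2$ be the blow-up of the origin, with exceptional curve $E$, and
put $B_Y=-E$. Let $X'=(z^3=x^3+y^3)\subset\mathbb A^3$, which is finite and flat over $X$.
In a chart, $V$ is given by $z^3=x^3(1+y_1^3)$, so it has ordinary triple points
generically along $g^{-1}(E)$. Its normalization is the minimal resolution of $X'$. The
exceptional elliptic curve has conductor coefficient two and has coefficient one in
$B^\nu$. The proof of Proposition \ref{prop-key} attaches a ruled surface over $E$ that
contains this curve as a trisection. The resulting structure on $X'$ is qlc, and its qlc
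strata are $X'$ and the vertex.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ambro}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003),
214--233.

\bibitem{conrad}
B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math.
\textbf{1750}, Springer, 2000.

\bibitem{doherty}
D.~C.~Doherty, \emph{Singularities of generic projection hypersurfaces}, Proc. Amer.
Math. Soc. \textbf{136} (2008), 2407--2415.

\bibitem{fujino-nonlc}
O.~Fujino, \emph{Theory of non-lc ideal sheaves: basic properties}, Kyoto J. Math.
\textbf{50} (2010), 225--245.

\bibitem{fujino-slc}
O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom.
\textbf{1} (2014), 194--228.

\bibitem{fujino-pull}
O.~Fujino, \emph{Pull-back of quasi-log structures}, Publ. Res. Inst. Math. Sci.
\textbf{53} (2017), 241--259; arXiv:1401.1854. Numbering as in version 1.10.

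\bibitem{fujino-book}
O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35},
Mathematical Society of Japan, 2017.

\bibitem{fujino-analytic}
O.~Fujino, \emph{On quasi-log structures for complex analytic spaces}, arXiv:2209.11401.

\bibitem{fujino-liu}
O.~Fujino and H.~Liu, \emph{Quasi-log canonical pairs are Du Bois}, J. Algebraic Geom.
\textbf{31} (2022), 105--112.

\bibitem{kawakita}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math.
\textbf{167} (2007), 129--133.

\bibitem{kollar-sing}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math.
\textbf{200}, Cambridge University Press, 2013.

\bibitem{kollar-fam}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math.
\textbf{231}, Cambridge University Press, 2023.

\bibitem{patakfalvi}
Zs.~Patakfalvi, \emph{Fibered stable varieties}, Trans. Amer. Math. Soc. \textbf{368}
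(2016), 1837--1869.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{szabo}
E.~Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ. Tokyo
\textbf{1} (1994), 631--639.

\end{thebibliography}

\end{document}
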